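\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{mcorollary}[mtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\title{Point Leaves of Singular Riemannian Foliations in Positive Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a closed, simply connected, positively curved manifold carries a singular Riemannian foliation of dimension at least three with closed aspherical leaves, then every component of the set of point leaves has four-periodic rational cohomology, and the Euler characteristic of the manifold is nonnegative. If the foliation has dimension at least five, these components are rational spheres or projective spaces. The proof rests on a connectedness principle which holds for all singular Riemannian foliations with closed leaves.
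\end{abstract}

\maketitle

\section*{Introduction}

Some of the strongest results of the Grove symmetry program concern torus actions. Grove and Searle \cite{GS} classified the positively curved manifolds of maximal symmetry rank. Wilking's connectedness lemma \cite{W03} and Kennard's periodicity theorem \cite{Ke} later made it possible to work with much smaller tori. Kennard, Wiemeler and Wilking \cite{KWW} then proved, in all dimensions, that the fixed point components of an isometric $T^5$-action are rational spheres or projective spaces. In even dimensions this forces positive Euler characteristic, as conjectured by Hopf. The rank needed for Hopf's conjecture was lowered to four by Nienhaus \cite{Ni} and to three by Nienhaus and Wulle \cite{NW}. Some assumption is necessary, in view of the recent positively curved metric on $\Sp^3\times\Sp^3$ \cite{GFL}.

One would like to know how much of this theory needs a group, and how much only needs a decomposition into equidistant leaves. With this in mind, Galaz-Garc\'ia and Radeschi \cite{GR} introduced \emph{A-foliations}, the singular Riemannian foliations with closed aspherical leaves, as the counterpart of torus actions. Their results in positive curvature concern dimensions four and five, together with a bound on the dimension of flat leaves (see also \cite{Co}). For general foliations, Moreno \cite{Mo} treated the case in which the point leaves form boundary of the leaf space, and Corro and Moreno \cite{CM} showed that a nontrivial pre-section forces boundary.

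There are two obstacles to going further. An A-foliation comes with no action, so it has no evident isotropy groups or equivariant cohomology. Moreover, its strata need not be totally geodesic, so Wilking's lemma does not apply to them. We overcome both and prove the following, with no restriction on the codimension or on the metrics of the leaves.

\begin{mtheorem}\label{T:A}
Let $\FF$ be an A-foliation on a closed, simply connected, positively curved manifold $M$, and let $F$ be a component of the set of point leaves.
\begin{enumerate}[(i)]
\item If $\dim\FF\geq3$, then $F$ has the rational cohomology ring of a sphere, $\CP^j$, $\HP^j$, $\Sp^2\times\HP^j$ or $\Sp^3\times\HP^j$, with $j\geq0$.
\item If $\dim\FF\geq5$, then $F$ has the rational cohomology ring of a sphere, $\CP^j$ or $\HP^j$.
\end{enumerate}
\end{mtheorem}

Since the other leaves do not contribute to the Euler characteristic, we have:

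\begin{mcorollary}\label{C:B}
If a closed, even-dimensional, positively curved manifold $M$ carries an A-foliation of dimension at least three, then $\chi(M)\geq0$. The inequality is strict if and only if some leaf is a point.
\end{mcorollary}

The bound three is the same as in \cite{NW}. For isometric actions, Berger's theorem also guarantees a fixed point. We do not know whether its analogue holds for A-foliations, and so we do not exclude $\chi(M)=0$.

The geometric input holds for arbitrary leaves. Call a closed connected submanifold \emph{horizontally geodesic} if it is a union of leaves and contains every horizontal geodesic tangent to it.

\begin{mtheorem}\label{T:C}
Let $\FF$ be a singular Riemannian foliation with closed leaves on a closed, positively curved $n$-manifold $M$. Let $N\subset M$ be horizontally geodesic of codimension $c$, and suppose that the leaves in $N$ have dimension at most $\ell$. Then the inclusion $N\to M$ is $(n-2c+1-\ell)$-connected.
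\end{mtheorem}

For the foliation by points this is Wilking's lemma. The loss of $\ell$ cannot be avoided: the preimage $\Sp^7\times\Sp^7$ of an equator under the Hopf map $\Sp^{15}\to\Sp^8$ is included $7$-connectedly but not $8$-connectedly. The asymptotic index estimate of Fang, Mendon\c{c}a and Rong \cite{FMR} loses $2\ell$ in this situation; see also \cite{GW}. A central point of our proof is that, for the strata needed in Theorem~\ref{T:A}, the loss disappears.

The same methods determine the homotopy type when the leaf space has boundary.

\begin{mtheorem}\label{T:D}
Let $\FF$ be an A-foliation on a closed, simply connected, positively curved manifold $M$. If $\partial(M/\FF)\neq\emptyset$, then $M$ is homotopy equivalent to a sphere or a complex projective space.
\end{mtheorem}

By \cite{CM}, this applies whenever $\FF$ has a nontrivial pre-section. By Theorem~\ref{T:slice} below, it also applies when $\FF$ has a point leaf and $2\dim\FF=\dim M$, which is the case of maximal symmetry rank.

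Theorems \ref{T:A}, \ref{T:C} and \ref{T:D} use positive curvature only on planes normal to the leaves. The strategy of finding transversal strata from the weights comes from \cite{KWW}, where the two products in Theorem~\ref{T:A}(i) are also excluded by studying a $T^2$-action. Reaching rank three by equivariant localization is due to \cite{NW}. We claim no novelty for isometric actions on positively curved manifolds. The proof of Theorem~\ref{T:D} follows the soul argument of \cite{GS,W06,Mo}.

\section{Preliminaries}

Throughout, $\FF$ is a singular Riemannian foliation with closed leaves on a closed connected manifold $M$. Cohomology is \v{C}ech cohomology, with rational coefficients unless stated otherwise.

\subsection{Singular Riemannian foliations}
We write $L_p$ for the leaf through $p$, $\nu_p$ for its normal space at $p$, and $\dim\FF$ for the largest dimension of a leaf. A union of leaves is called \emph{saturated}. We use the following facts.

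In a small tube around $L_p$, the foot point projection makes each leaf a fiber bundle over $L_p$. Under $\exp_p$, the components of the fibers over $p$ are the leaves of the \emph{infinitesimal foliation} $(\nu_p,\FF_p)$, a homothety invariant singular Riemannian foliation with closed leaves. Near $p$, the foliation $\FF$ is diffeomorphic to the product of a piece of $L_p$ with this slice \cite{Mol,MR}.

Let $\gamma$ be a horizontal geodesic, and let $d$ be the largest dimension of a leaf that it meets. The variations through horizontal geodesics $\gamma_s$ with $\gamma_s(t)\in L_{\gamma(t)}$ give a $d$-dimensional space $W$ of Jacobi fields, and $W(t)=T_{\gamma(t)}L_{\gamma(t)}$ for all $t$ \cite[Section 4]{LT}. The spaces
\[
\mathcal V(t)=W(t)\oplus\{J'(t)\mid J\in W,\ J(t)=0\}
\]
form a smooth bundle of rank $d$, which equals $W(t)$ except at isolated times \cite{W07}.

\subsection{A-foliations}\label{S:Afol}
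The infinitesimal foliations of an A-foliation are again A-foliations \cite[Section 3]{GR}. Suppose that $M$ is simply connected. Then the regular leaves are homeomorphic to tori \cite[Corollary B]{GR}. Up to homotopy, the regular part $M_{\mathrm{reg}}$ fibers over the classifying space of the orbifold $M_{\mathrm{reg}}/\FF$, with fiber a principal leaf \cite[Section 2]{GR}. This classifying space is simply connected \cite[Corollary 5.3]{Ly}.

\subsection{Equivariant cohomology}
Let a torus $G$ act on a compact Hausdorff space $Y$, and put $R_G=H^*(BG)$. We need three standard facts \cite{AP,Hs}.
\begin{enumerate}[(E1)]
\item \emph{Localization.} The restriction $H_G^*(Y)\to H^*_G(Y^G)=R_G\otimes H^*(Y^G)$ becomes an isomorphism after inverting the nonzero elements of $H^2(BG)$.
\item \emph{Borel's formula.} Suppose that $Y$ has the cohomology of $\Sp^{q-1}$ and $Y^G=\emptyset$. Then $H^*_G(Y)=R_G/(e)$, where $e=\prod_H\lambda_H^{m_H}$ has degree $q$. Here $H$ runs over the codimension one subtori with $Y^H\neq\emptyset$, and $\lambda_H$ is a linear form defining $H$. For each subtorus $K$, the set $Y^K$ has the cohomology of a sphere of dimension $2\sum_{H\supset K}m_H-1$.
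\item If $Y'$ is closed and invariant and $H^i(Y,Y')=0$ for $i<j$, then $H^i_G(Y,Y')\cong H^i(Y,Y')$ for $i\leq j$. If the top cohomology of $Y$ is $H^j(Y)=\QQ$, there is an $R_G$-linear map $\int\colon H_G^*(Y)\to R_G$ of degree $-j$ which in degree $j$ is the restriction to $H^j(Y)$.
\end{enumerate}

\section{The connectedness principle}

Assume that all planes normal to the leaves have positive curvature. If $N$ is horizontally geodesic, then $\FF$ restricts to a singular Riemannian foliation of $N$, and the second fundamental form $\II$ of $N$ vanishes on $\nu_p\cap T_pN$. By the Gauss equation, $N$ inherits the curvature assumption. So the results of this section can also be applied inside $N$.

\begin{lemma}\label{L:index}
Let $N_0,N_1\subset M^n$ be horizontally geodesic, and let $\gamma\colon[0,1]\to M$ be a nonconstant geodesic from $N_0$ to $N_1$, normal to both. Put $\ell_i=\dim L_{\gamma(i)}$ and $d=\max_t\dim L_{\gamma(t)}$. Then the index of $\gamma$ among paths from $N_0$ to $N_1$ is at least
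\[
\dim N_0+\dim N_1-n+1+(d-\ell_0-\ell_1).
\]
\end{lemma}

\begin{proof}
The index form is
\[
I(Z,Z)=\int_0^1\big(|Z'|^2-\langle R(Z,\gamma')\gamma',Z\rangle\big)\,dt+\langle\II(Z,Z),\gamma'\rangle\Big|_0^1 .
\]
The distance to $N_i$ is constant on leaves, so the geodesics $\gamma_s$ that define $W$ are normal to $N_i$. Hence
\begin{equation}\label{E:bc}
\langle J',Z\rangle=-\langle\II(J,Z),\gamma'\rangle\qquad\text{for }J\in W,\ Z\in T_{\gamma(i)}N_i.
\end{equation}
Let $\mathcal H$ be the orthogonal complement of $\mathcal V\oplus\RR\gamma'$. It has rank $n-1-d$, and by \eqref{E:bc} it contains $E_i=\nu_{\gamma(i)}\cap T_{\gamma(i)}N_i$. Let $\mathcal Y$ be the space of sections $Y$ of $\mathcal H$ with $Y'\in\mathcal V$ and $Y(i)\in E_i$. The first condition says that $Y$ is parallel in $\mathcal H$, so
\[
\dim\mathcal Y\geq(\dim N_0-\ell_0)+(\dim N_1-\ell_1)-(n-1-d).
\]

Choose a basis $J_a$ of $W$. For $U=\sum u_aJ_a$, put $\dot U=\sum u_a'J_a$. We integrate by parts, using $\langle J_a',J_b\rangle=\langle J_a,J_b'\rangle$ and $\langle Y,J_a'\rangle=-\langle Y',J_a\rangle$. The boundary terms cancel by \eqref{E:bc}, and we get $I(U,U)=\int|\dot U|^2$ and $I(Y,U)=2\int\langle Y',\dot U\rangle$. Since $\II(Y,Y)=0$ at both ends,
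\begin{equation}\label{E:I}
I(Y+U,Y+U)=\int_0^1\big(|\dot U+2Y'|^2-3|Y'|^2-\langle R(Y,\gamma')\gamma',Y\rangle\big)\,dt.
\end{equation}
The $J_a$ frame $\mathcal V$ away from finitely many times, so the fields $\dot U$ are $L^2$-dense among the sections of $\mathcal V$. We can therefore choose $U$ linearly in $Y\in\mathcal Y$ so that the first term is arbitrarily small. The last term is negative definite on $\mathcal Y$. Thus the index is at least $\dim\mathcal Y$.
\end{proof}

Let $\Omega(N_0,N_1)$ be the space of paths from $N_0$ to $N_1$. Suppose that $N_0$ and $N_1$ meet cleanly and that all nonconstant critical points of the energy have index greater than $j$. Then $N_0\cap N_1\to\Omega(N_0,N_1)$ is $j$-connected, by Morse theory as in \cite[Section 2]{W03}.

\begin{proof}[Proof of Theorem~\ref{T:C}]
Take $N_0=N_1=N$. Since $d\geq\ell_0$ and $\ell_1\leq\ell$, all indices are at least $n-2c+1-\ell$. The claim follows from $\pi_{i+1}(M,N)\cong\pi_i(\Omega(N,N),N)$.
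\end{proof}

\section{Isotropy for A-foliations}

In this section $M$ is simply connected and $\FF$ is an A-foliation of dimension $k$. No curvature assumption is needed.

\subsection{The torus of the foliation}

\begin{lemma}\label{L:lattice}
Every leaf is homotopy equivalent to a torus. There is a lattice $\Lambda\cong\ZZ^k$, and an injection $H^1(L;\ZZ)\to\Lambda$ for each leaf $L$, with the following property. If $Z$ is saturated and $g\colon Z\to\Sp^1$ is continuous, then $[g|_L]\in\Lambda$ is a locally constant function of the leaf $L\subset Z$.
\end{lemma}

\begin{proof}
The fibration of Section~\ref{S:Afol} has simply connected base. So the groups $H^1(L;\ZZ)$ of the principal leaves are canonically identified with one lattice $\Lambda$, and $\pi_1(M_{\mathrm{reg}})$ acts trivially on the abelian group $\pi_1(L)$.

Let $U$ be a small tube around any leaf $L_p$, and let $L\subset U$ be principal. The singular strata have codimension at least two, so $\pi_1(U\cap M_{\mathrm{reg}})\to\pi_1(U)$ is onto. Hence the image of $\pi_1(L)$ in $\pi_1(U)=\pi_1(L_p)$ is central. It has finite index, because $L\to L_p$ is a bundle with compact fibers. By Schur's theorem $\pi_1(L_p)$ has finite commutator subgroup. It is torsion free, hence abelian, and $L_p$ is a homotopy torus.

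The map $H^1(L_p;\ZZ)=H^1(U;\ZZ)\to H^1(L;\ZZ)=\Lambda$ is therefore injective. It does not depend on $L$, since $U\cap M_{\mathrm{reg}}$ is connected. These injections commute with foot point projections. The last claim follows, because on leaves near $L_p$ the map $g$ is homotopic to its composition with the projection to $L_p$.
\end{proof}

Let $\Lambda_p\subset\Lambda$ be the image of $H^1(L_p;\ZZ)$. Put $\TT=\mathrm{Hom}(\Lambda,\Sp^1)$, and let $\TT_p$ be the annihilator of $\Lambda_p$. For a subtorus $G\subset\TT$, define the closed saturated set
\[
M^G=\{p\in M\mid G\subset\TT_p\},
\]
and write $Z^G=Z\cap M^G$. Thus $M^{\TT}$ is the set of point leaves. We do not make $\TT$ act on $M$. It acts instead on a larger space with the same cohomology.

\begin{lemma}\label{L:hat}
There is a compact Hausdorff $\TT$-space $\widehat M\supset M$ with an invariant map to $M/\FF$ extending the leaf projection, such that the points over $L_p$ have isotropy group $\TT_p$. If $Z\subset M$ is closed and saturated, and $\widehat Z$ is the part of $\widehat M$ over $Z/\FF$, then $H^*(\widehat Z)\to H^*(Z)$ is an isomorphism.
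\end{lemma}

\begin{proof}
A point of $\widehat M$ is a triple $(L,\mu,\varphi)$. Here $L$ is a leaf, $\mu$ is a probability measure on $L$, and $\varphi\colon C(L,\Sp^1)\to\Sp^1$ is a homomorphism with
\[
\varphi(e^{iu})=e^{i\int u\,d\mu}\qquad\text{for all }u\in C(L,\RR).
\]
We use the coarsest topology in which $\mu$ is weakly continuous as a measure on $M$ and $\varphi(g|_L)$ is continuous over $U$, for every open saturated $U$ and every $g\in C(U,\Sp^1)$. This topology is Hausdorff.

Along an ultrafilter, the measures converge to a measure $\mu$ on a single leaf $L$. Given $g\in C(L,\Sp^1)$, extend it to a tube and let $\varphi(g)$ be the limit of the values on this extension. Near $L$, two extensions differ by a factor $e^{iu}$ with $u|_L=0$, so the limit is well defined. The ultrafilter converges to $(L,\mu,\varphi)$, and $\widehat M$ is compact.

Let $t\in\TT$ act by $(t\varphi)(g)=t([g])\varphi(g)$. The action is continuous by Lemma~\ref{L:lattice}, and it has the stated isotropy groups. Embed $M$ by sending $p$ to $(L_p,\delta_p,\mathrm{ev}_p)$.

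If $g_1,\dots,g_j$ represent a basis of $H^1(L;\ZZ)$, then $\mu$ and the $\varphi(g_a)$ identify $\widehat L$ with the product of a compact convex set and $(\Sp^1)^j$. As $L$ is a homotopy torus, $L\to\widehat L$ is a homotopy equivalence. The claim follows by comparing the Leray spectral sequences over $Z/\FF$.
\end{proof}

From now on we write $H^*_G(Z)$ for $H^*_G(\widehat Z)$, and similarly for pairs. Since $(\widehat Z)^G=\widehat{Z^G}$, the facts (E1)--(E3) apply to closed saturated sets.

\subsection{Slices}

\begin{theorem}[Slice Theorem]\label{T:slice}
Every A-foliation of the unit sphere $\Sigma$ of a Euclidean space $V$ is the orbit foliation of a torus in $SO(V)$.
\end{theorem}

\begin{proof}
Extend the foliation to $V$ by homotheties. The point leaves form a linear factor which splits off \cite{Ra}. So we may assume that $\Sigma$ has no point leaves, and also that $\dim V\geq3$. We apply the constructions above and (E2) to $\Sigma$. The sets $\Sigma^H$ in (E2) consist of one-dimensional leaves. Let $U_H$ be the linear span of $\Sigma^H$.

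\emph{Step 1: the spaces $U_H$ are pairwise orthogonal.}
Take leaves $C\subset\Sigma^H$ and $C'\subset\Sigma^{H'}$ with $H\neq H'$, at distance $\delta$. Let $L$ be the leaf through the midpoint of a shortest segment between them. Each point of $L$ lies on exactly one such segment, and the endpoints define a map $L\to C\times C'$.

Apply Lemma~\ref{L:lattice} to the union of the segments from $C$ to $L$, and to the union of those from $C'$ to $L$. It shows that generators of $H^1(C)$ and $H^1(C')$ pull back to nonzero multiples of $\lambda_H$ and $\lambda_{H'}$. These are independent, so their product in $H^2(L)$ is nonzero. Hence $L\to C\times C'$ is onto, and every point of $C$ has distance $\delta$ from every point of $C'$.

If $\delta\neq\pi/2$, then $C'$ lies in an open hemisphere. The point of $\Sigma$ farthest from $C'$ is then unique, so it is a point leaf. This is a contradiction.

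\emph{Step 2: the leaves lie in torus orbits.}
By (E2) we have $H^{2m_H-1}(\Sigma^H)\neq0$. Thus $\dim U_H\geq2m_H$, with equality only if $\Sigma^H$ is the whole unit sphere of $U_H$. Since $\sum 2m_H=\dim V$, Step 1 gives equality for every $H$, and $V=\bigoplus U_H$.

One-dimensional Riemannian foliations of round spheres are homogeneous \cite{GG}, so $\Sigma^H$ is foliated by the orbits of a circle $G_H\subset SO(U_H)$. By equidistance, the nearest point projection onto the saturated subspace $U_H$ maps leaves into leaves. Hence every leaf lies in an orbit of $G=\prod G_H$.

\emph{Step 3: the leaves are orbits of a subtorus.}
The $\lambda_H$ span $\Lambda\otimes\QQ$. Otherwise (E2) would give a nontrivial subtorus $K$ with $\Sigma^K=\Sigma$, which is impossible at a principal leaf.

Let $v\in\Sigma$ have nonzero component in every $U_H$. By Lemma~\ref{L:lattice}, the projections to the $U_H$ show that the image of $H^1(Gv)\to H^1(L_v)$ contains every $\lambda_H$. So $L_v$ is regular, and the image of $\pi_1(L_v)$ spans a $k$-dimensional rational subspace $E_0$ of the universal cover $E=\Lie G$ of the flat torus $Gv$. The subspace $E_0$ is locally constant in $v$, hence constant.

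The regular Riemannian foliation of $Gv$ lifts to an equidistant foliation of the Euclidean space $E$. By compactness of $Gv$, each lifted leaf is at uniformly bounded Hausdorff distance from a translate of $E_0$. For a unit vector $w\perp E_0$, let $\widetilde L_t$ be the lifted leaf through $tw$. The functions
\[
y\longmapsto \mathrm{dist}(y,\widetilde L_t)-\mathrm{dist}(0,\widetilde L_t)
\]
are constant on leaves and converge to $-\langle y,w\rangle$ as $t\to\infty$. So the lifted leaves are the translates of $E_0$. Thus the leaves are orbits of $\exp E_0$ on a dense subset of $\Sigma$, and by equidistance they are so everywhere.
\end{proof}

\begin{lemma}\label{L:strata}
For $p\in M$, the foliation $\FF_p$ is given by a faithful orthogonal representation of $\Lie\TT_p$ on $\nu_p$ with rational weights. For each subtorus $G\subset\TT$, the components of $M^G$ are horizontally geodesic submanifolds, with tangent spaces $T_pL_p\oplus\nu_p^G$. A component which contains a point leaf is orientable.
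\end{lemma}

\begin{proof}
Let $K\subset SO(\nu_p)$ be the torus given by Theorem~\ref{T:slice}, and let $L$ be a principal leaf near $p$. Then $\Lie\TT_p$ is the kernel of $H_1(L;\RR)\to H_1(L_p;\RR)$. This kernel is the first homology of a component of the fiber, so it is identified with $\Lie K$, compatibly with the rational structures.

Let $v\in\nu_p$ be small. The $K_v$-orbits of points near $v$ lie in a small ball around $v$, so $\Lie K_v\subset\Lie\TT_{\exp v}$. Both sides have dimension $k-\dim L_{\exp v}$, so they are equal. Hence $M^G$ meets the slice in $\exp_p(\nu_p^G)$, and the local product structure gives the second claim.

Suppose that a component $N$ contains a point leaf, and let $U$ be a small open ball around this point. By (E3), the generator of $H^n(M,M\setminus U)$, where $n=\dim M$, gives a class $\tau\in H^n_G(M)$ with $\int\tau=1$. This class is not torsion, so by (E1) it restricts nontrivially to $M^G$. The restriction comes from $R_G\otimes H^*(N,N\setminus U)$. Therefore $H^{\dim N}(N)\neq0$.
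\end{proof}

Let $\gamma$ be a horizontal geodesic, and choose $t_0$ with $\dim L_{\gamma(t_0)}=d$. The identity component $G$ of $\TT_{\gamma(t)}$ is constant near $t_0$, so $\gamma$ stays in $M^G$. Consequently
\begin{equation}\label{E:gen}
\Lambda_{\gamma(t)}\subset\Lambda_{\gamma(t_0)}\otimes\QQ\cong\QQ^d\qquad\text{for all }t.
\end{equation}

\section{Proof of Theorem~\ref{T:A}}

Put $f=\dim F$. Every component of $M^{\TT}$ is totally geodesic and orientable, and it has $b_1=0$ unless it is a circle. We may therefore assume that $f\geq4$ and that $F$ is not a rational sphere.

\subsection{Transversal strata}
Fix $p\in F$. The weights at $p$ span $\Lambda\otimes\QQ$. Call independent weights $\lambda_1,\dots,\lambda_r$ \emph{split} if every weight in their span is a multiple of one of them.

If $\dim\FF\geq3$, the Sylvester--Gallai theorem gives a split pair. If $\dim\FF\geq5$, consider five independent weights and all weights in their span. By Hansen's theorem \cite{Ha}, some of these span a four-dimensional subspace in which all weight lines but one lie in a three-dimensional subspace. The exceptional line, together with a split pair in the three-dimensional subspace, is a split triple.

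Fix split weights. Let $V_i\subset T_pM$ be the sum of the weight spaces of the nonzero multiples of $\lambda_i$. Put $n_i=\dim V_i$, and order the weights so that $n_1\leq\dots\leq n_r$. For $I\subset\{1,\dots,r\}$, let $G_I$ be the subtorus defined by the $\lambda_i$ with $i\in I$, and let $N_I$ be the component of $M^{G_I}$ through $p$. Then
\[
N_\emptyset=F,\qquad T_pN_I=T_pF\oplus\bigoplus_{i\in I}V_i .
\]
For $q\in N_I$, the lattice $\Lambda_q$ lies in the span of the $\lambda_i$ with $i\in I$.

\begin{lemma}\label{L:trans}
Let $i<j$ lie outside $I$. Then $N_{I\cup i}\cap N_{I\cup j}=N_I$, and the inclusion $N_I\to N_{I\cup i}$ is $(\dim N_I-|I|)$-connected.
\end{lemma}

\begin{proof}
We work in $P=N_{I\cup\{i,j\}}$, with $A=N_{I\cup j}$ and $B=N_{I\cup i}$. They meet cleanly by Lemma~\ref{L:strata}. Put $s=|I|$ and $D=\dim N_I$.

For a normal geodesic from $A$ to $B$, the lattices at the two endpoints intersect in rank at most $s$. By \eqref{E:gen} we get $d\geq\ell_0+\ell_1-s$, so Lemma~\ref{L:index} gives index at least $D+1-s$. Hence $A\cap B\to\Omega(A,B)$ is $(D-s)$-connected.

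The leaves in $A$ have dimension at most $s+1$. By Theorem~\ref{T:C}, the inclusion $A\to P$ is $(D+n_j-n_i-s)$-connected. So is its homotopy pullback $\Omega(A,B)\to B$. Thus $A\cap B\to B$ is $(D-s)$-connected. In particular $A\cap B$ is connected, and it equals $N_I$.
\end{proof}

For $I=\emptyset$ nothing is lost: $F\to N_1$ is $f$-connected.

\subsection{Foliations of dimension at least three}
Put $Q=N_{\{1,2\}}$. Choose circles $S_1,S_2\subset\TT$ such that, for $i,j\in\{1,2\}$, the form $\lambda_i$ vanishes on $S_j$ exactly when $i\neq j$. Put $G=S_1\times S_2$, so that $R_G=\QQ[\lambda_1,\lambda_2]$. Then $N_1$ is a component of $Q^{S_2}$, $N_2$ is a component of $Q^{S_1}$, and $N_1^{S_1}$ is the set of point leaves in $N_1$. The \emph{value} of an equivariant class at a fixed point is its restriction to that point.

\begin{lemma}\label{L:sep}
There is a class $w\in H^4_{S_1}(N_1)$ whose value is zero on $F$ and nonzero at every other point leaf in $N_1$.
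\end{lemma}

\begin{proof}
By (E3), the Thom class of a tube around $N_1$ in $Q$ has a $G$-equivariant extension. Since $S_2$ acts trivially on $\widehat N_1$, its restriction to $N_1$ has the form
\[
e=c_0\lambda_2^m+c_1\lambda_2^{m-1}+\dots+c_m,\qquad c_a\in H^{2a}_{S_1}(N_1),\quad 2m=n_2 .
\]
At a point leaf $q\in N_1$, the normal disk of $N_1$ in $Q$ is saturated. By (E2) for its boundary, the value of $e$ at $q$ is a nonzero multiple of the product of the normal weights. None of these weights vanishes on $S_2$. So we may normalize $c_0=1$, and the value is $\prod_a(\lambda_2+t_a\lambda_1)$ with $t_a\in\QQ$.

Put $w=c_1^2-2c_2$, where $c_2=0$ if $m=1$. Its value at $q$ is $(\sum_a t_a^2)\lambda_1^2$. This vanishes exactly when all normal weights at $q$ are multiples of $\lambda_2$, as is the case on $F$.

Suppose that it vanishes at some $q\notin F$. Then the component $A$ of $Q^{S_1}$ through $q$ has dimension at least $n_2$. It is disjoint from $N_2$, because $N_1\cap N_2=F$. Take a shortest geodesic from $N_2$ to $A$ in $Q$. The lattices at its endpoints lie in $\QQ\lambda_2$, while the geodesic leaves $Q^{S_1}$. So \eqref{E:gen} gives $d\geq1+\max(\ell_0,\ell_1)\geq\ell_0+\ell_1$. By Lemma~\ref{L:index} its index is at least
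\[
(f+n_2)+n_2-(f+n_1+n_2)+1\geq1,
\]
which contradicts minimality.
\end{proof}

The next lemma turns such a class into periodicity. Let $B$ be one of the $N_I$, and let $S\subset\TT$ be a circle, with $R_S=\QQ[\lambda]$. Let $N\neq B$ be the component of $B^S$ through $p$, put $D=\dim N$, and assume that
\[
H^i(B,N)=0\qquad\text{for }i\leq D.
\]
By (E3), the restriction $H^*_S(B)\to H^*(N)[\lambda]$ is bijective below degree $D$ and injective in degree $D$. We write $\tilde\alpha$ for the extension of $\alpha\in H^*(N)$.

\begin{lemma}\label{L:inj}
If $0\neq\alpha\in H^i(N)$ with $0<i<D$, then $\tilde\alpha$ restricts nontrivially to some other component of $B^S$. Consequently, if $x\in H^4(N)$ has an extension whose value is nonzero on every other component, then multiplication by $x$ is injective on $H^i(N)$ for $0<i\leq D-4$.
\end{lemma}

\begin{proof}
Suppose that $\tilde\alpha$ vanishes on all other components. Choose $\beta$ such that $\alpha\beta$ generates $H^D(N)$. As in Lemma~\ref{L:strata}, a small ball around $p$ gives $\tau\in H^{\dim B}_S(B)$ with $\int\tau=1$. This class vanishes on the other components, and on $N$ it equals $c\lambda^a\alpha\beta$ for some $c\in\QQ$. By (E1), the class $\tau-c\lambda^a\tilde\alpha\tilde\beta$ is torsion, so its integral is zero. But $\int\tilde\alpha\tilde\beta=0$, since $D<\dim B$. This contradicts $\int\tau=1$.

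If $x\alpha=0$ in degree at most $D$, then $\tilde x\tilde\alpha=0$. On the other components $\tilde x$ is not a zero divisor, so $\tilde\alpha$ vanishes there. Hence $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}(i)]
We apply Lemma~\ref{L:inj} with $B=N_1$, $S=S_1$ and $N=F$. As $F$ is not a rational sphere, $N_1$ contains another component of point leaves. Moreover, the top class of $F$ is a product of lower classes, so every class of $F$ extends uniquely.

The class of Lemma~\ref{L:sep} can be written as $w=\tilde w_4+\lambda_1\tilde w_2$ with $w_i\in H^i(F)$. On each other component, at least one of $\tilde w_4$ and $\tilde w_2$ has nonzero value. So for generic $t\in\QQ$, the extension of $x=w_4+tw_2^2$ has nonzero value on all of them. In particular $x\neq0$. By Lemma~\ref{L:inj} and Poincar\'e duality,
\[
x\colon H^i(F)\longrightarrow H^{i+4}(F)\quad\text{is bijective for }0\leq i\leq f-4 .
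\]
Thus $H^{4j}(F)=\QQ x^j$ and $H^{4j+1}(F)=0$. In particular $f\not\equiv1\pmod 4$.

If $f\equiv3\pmod4$, then $H^{4j+2}(F)=0$ by duality, and $F$ has the cohomology ring of $\Sp^3\times\HP^j$.

If $f\equiv0\pmod4$, then the odd cohomology vanishes by duality, and the product $H^2\times H^2\to H^4$ is nondegenerate. Taking values on another component gives linear functionals $\phi$ on $H^2(F)$ and $\psi\neq0$ on $H^4(F)$, with $\psi(\alpha\beta)=\phi(\alpha)\phi(\beta)$. So the product has rank at most one, and $F$ is a rational $\HP^j$ or $\CP^j$.

If $f\equiv2\pmod4$, then $H^2(F)$ is spanned by one class $y\neq0$, and $H^3\times H^3\to H^6$ is nondegenerate. Suppose that $H^3(F)\neq0$. Then $xy=zz'$ with $z,z'\in H^3(F)$, and so $\tilde x\tilde y=\tilde z\tilde z'$. Any other component $F'$ has even dimension, so $H^1(F')=0$. Hence the restriction of $\tilde z\tilde z'$ to $F'$ does not involve $\lambda_1$. The restriction of $\tilde x$ has leading term $a\lambda_1^2$ with $0\neq a\in\QQ$, so $\tilde y$ vanishes on every $F'$. This contradicts Lemma~\ref{L:inj}. Thus $H^3(F)=0$, and $F$ is a rational $\CP^j$ or $\Sp^2\times\HP^j$, according as $y^2\neq0$ or $y^2=0$.
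\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:B}]
We may pass to the universal cover, which is finite. By \cite[Theorem C]{GR}, $\chi(M)$ is the sum of the Euler characteristics of the components of point leaves. These have even dimension, so each term is positive by Theorem~\ref{T:A}(i).
\end{proof}

\subsection{Foliations of dimension at least five}

\begin{proof}[Proof of Theorem~\ref{T:A}(ii)]
Take $r=3$. Suppose that $F$ has the cohomology of $\Sp^h\times\HP^j$ with $h\in\{2,3\}$ and $j\geq1$, so that $f\geq6$. By Lemma~\ref{L:trans}, for $i=1,2$ the map $F\to N_i$ is $f$-connected and $N_i\to Q$ is $(\dim N_i-1)$-connected. So the generators $x\in H^4(F)$ and $y\in H^h(F)$ extend uniquely to classes $x,y\in H^*_G(Q)$, and $y^2=0$. By uniqueness, their restrictions to $N_1$ do not involve $\lambda_2$, and their restrictions to $N_2$ do not involve $\lambda_1$.

\emph{Step 1: $H^i(Q,N_2)=0$ for $i\leq\dim N_2$.}
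Only $i=\dim N_2$ is in question. Since $b_1(N_2)=0$, it suffices by duality to show that the Poincar\'e dual of $N_2$ spans $H^{n_1}(Q)$. This group injects into $H^{n_1}(N_1)$, and by transversality the dual of $N_2$ restricts to the dual of $F$. The latter spans $H^{n_1}(N_1)$, because $H_f(F)\to H_f(N_1)$ is onto.

\emph{Step 2: $Q$, $N_1$ and $N_2$ have cohomology of type $\Sp^h\times\HP^{*}$.}
The inclusion $N_1\setminus F\to Q\setminus N_2$ is an isomorphism on cohomology. Indeed, both sides vanish in degrees at least $n_1$ by duality. In lower degrees the claim follows by comparing the Gysin sequences, since $N_1\to Q$ is $(f+n_1-1)$-connected.

Apply (E1) to the complements of a small tube around $N_2$. It follows that every component of $Q^{S_1}$ other than $N_2$ meets $N_1\setminus F$, where $x$ has nonzero value by the proof of (i). By Lemma~\ref{L:inj} and duality, multiplication by $x$ is bijective on $H^i(N_2)$ for $0\leq i\leq\dim N_2-4$. Hence it is bijective on $H^i(Q)$ in the same range.

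Duality in $Q$ gives bijectivity for $n_1\leq i\leq\dim Q-4$, and the two ranges overlap. So $H^*(Q)$ is generated by $x$ and $y$. The same follows for $N_1$ and $N_2$, by connectivity and duality.

\emph{Step 3: a stratum with exactly two components of point leaves.}
By Leray--Hirsch, $H^*_G(Q)$ is free over $R_G$. It is generated by $x$ and $y$, subject to $y^2=0$ and a relation $P(x)+yP_1(x)=0$ with $P$ monic.

For $0\neq\xi\in\Lie G\otimes\CC$, let $G_\xi$ be the smallest subtorus whose complexified Lie algebra contains $\xi$. By freeness and (E1) for $G_\xi$, evaluation at $\xi$ gives an isomorphism of algebras
\[
H^*_G(Q)\otimes_{R_G}\CC\cong H^*(Q^{G_\xi};\CC).
\]
So the components $Z$ of $Q^{G_\xi}$ correspond to the roots $c$ of $P$ evaluated at $\xi$. If $c$ has multiplicity $\mu$, then
\begin{equation}\label{E:basis}
(x-c)^a,\quad y(x-c)^a\qquad(0\leq a<\mu)
\end{equation}
is a basis of $H^*(Z;\CC)$.

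Taking $\xi$ generic, we see that $x$ has distinct values on distinct components of point leaves in $Q$. For each of $Q$, $N_1$ and $N_2$, freeness shows that the total Betti number $b$ equals that of its set of point leaves. By Step 2 we have $b(Q)=b(N_1)+b(N_2)-b(F)$ and $b(N_i)>b(F)$. Hence all point leaves of $Q$ lie in $N_1\cup N_2$, and there are components $F_1\subset N_1$ and $F_2\subset N_2$ different from $F$.

The values of $x$ on $N_i$ are multiples of $\lambda_i^2$. Let $a_i\lambda_i^2\neq0$ be the value on $F_i$, and let $\mu_i$ be its multiplicity as a root of $P$. Choose $\xi\neq0$ with $a_1\lambda_1(\xi)^2=a_2\lambda_2(\xi)^2$. No third root agrees with these two at $\xi$. So $S=G_\xi$ is a circle, and $Q^S$ has a component $Z$ whose point leaves are exactly $F_1\cup F_2$. Its multiplicity is $\mu=\mu_1+\mu_2$.

\emph{Step 4: a dimension count.}
Let $\omega$ be a linear form defining $S$, and let $\sigma$ be an independent one. Then $H^*_G(Z)=H^*_{G/S}(Z)[\sigma]$, and we write
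\[
x=x_0\sigma^2+x_2\sigma+x_4,\qquad y=y_{h-2}\sigma+y_h .
\]
For $h=2$ the class $y$ has value zero at all point leaves, so $y_0=0$. Put $h'=1$ if $h=3$ and $y_1\neq0$, and put $h'=h$ otherwise.

The form $a_1\lambda_1^2-a_2\lambda_2^2$ is not a multiple of $\omega^2$. So $x_2$ has different values on $F_1$ and $F_2$. Therefore its image in $H^2(Z)$ is nonzero, and for $h=2$ it is not a multiple of $y$.

Consider the graded algebra $H^{\mathrm{even}}(Z;\CC)$, taken modulo $y$ if $h=2$. By \eqref{E:basis} it is a truncated polynomial algebra of dimension $\mu$, and we have just seen that its generator has degree two. The remaining part of $H^*(Z;\CC)$ is a free module over it, with one generator of degree $h'$. Since $Z$ is orientable,
\[
\dim Z=2\mu-2+h'.
\]

Next, \eqref{E:basis} for $F_i$ and generic $\xi$ gives $\dim F_i\geq2\mu_i-2+h'$. For $h'=3$ this uses that $y$ has no component in $H^1(F_i)$. Such a component would be a multiple of both $\omega$ and $\lambda_i$, and these are independent because $\lambda_i(\xi)\neq0$.

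We conclude that $\dim F_1+\dim F_2\geq\dim Z-1$. A shortest geodesic from $F_1$ to $F_2$ in $Z$ has $\ell_0=\ell_1=0$ and $d=1$. By Lemma~\ref{L:index} its index is positive, which is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{T:D}}

\begin{proof}[Proof of Theorem~\ref{T:D}]
We may assume $n=\dim M\geq4$. The orbifold $M_{\mathrm{reg}}/\FF$ is simply connected, hence orientable and without boundary. So a generic boundary point of $M/\FF$ is a singular leaf at which the unit sphere normal to the stratum is a single infinitesimal leaf. This sphere is aspherical, so it is a circle. By Lemma~\ref{L:strata}, there is a circle $S\subset\TT$ such that $M^S$ has a component $N$ of codimension two.

Put $\rho=\mathrm{dist}(\cdot,N)$. Let $c$ be a shortest geodesic between two leaves outside $N$. At an interior point the slice torus fixes $c'$, since otherwise $c$ could be shortened. So $c'$ is tangent to the stratum there, and $c$ avoids $N$.

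Let $\gamma$ be a shortest geodesic from an interior point of $c$ to $N$. Then $c'\in\mathcal H(0)\oplus\RR\gamma'$, in the notation of Lemma~\ref{L:index}. As $\gamma$ leaves $M^S$, we have $d>\ell_1$, and a dimension count gives $\mathcal H(1)=E_1\subset TN$. Extend the $\mathcal H$-component of $c'$ to a parallel section $Y$ of $\mathcal H$, and use \eqref{E:I} with $U(0)=0$. The second variation shows that $\rho\circ c$ has an upper support function with nonpositive second derivative, and with negative second derivative if $Y\neq0$. Thus $\rho\circ c$ is concave and not constant.

It follows that $\rho$ attains its maximum on a single leaf $L$, and that $\rho$ increases to first order along every shortest geodesic to $L$. A gradient-like field for $\rho$ which is radial near $L$ now shows that $M\setminus N\simeq L$. The free abelian group $\pi_1(L)$ is normally generated by a meridian of $N$. So $L$ is either a point, or a circle whose fundamental group is generated by the meridian.

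By duality, $H^i(M)\to H^i(N)$ is an isomorphism for $i\leq n-3$, with any coefficients. In particular $N$ is orientable. Let $e\in H^2(M;\ZZ)$ be its Poincar\'e dual. The Gysin sequence shows that $e$ generates $H^2(M;\ZZ)$, and that multiplication by $e$ is an isomorphism $H^{i-2}(M;\ZZ)\to H^i(M;\ZZ)$ for $3\leq i\leq n-1$.

If $L$ is a circle, then $e=0$ and $M$ is a homology sphere. If $L$ is a point, then $e$ has infinite order, and by Poincar\'e duality $M$ has the integral cohomology ring of $\CP^{n/2}$. Since $M$ is simply connected, the theorem follows.
\end{proof}

\end{document}
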